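# The limit set of the greedy Riesz energy on the circle: a sharp threshold and a cascade of gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** López-García and Miña-Díaz proved that for $s>-1$ the limit points of the normalized Riesz $s$-energy of a greedy sequence on the circle form an interval. We settle this question in the whole range $s>-2$: the limit set is an interval if and only if $s\ge s_0$, where $s_0\approx-1.36$. Below $s_0$, gaps open one at a time, at exponents that accumulate at $-\log_2 3$. We find the limit set explicitly for $-\log_23\le s<0$, and its extreme points for all $-2<s<0$. For every $-2<s<-1$ we show that the normalized energy has an absolutely continuous limiting distribution.

## 1. Introduction

Let $s>-2$. Put $k_s(z,w)=|z-w|^{-s}$ for $s\ne0$, and $k_0(z,w)=-\log|z-w|$. A sequence $(a_n)_{n\ge0}$ on the unit circle is *greedy* if each $a_N$, $N\geq1$, minimizes $U_N(z)=\sum_{n<N}k_s(z,a_n)$ over the circle (maximizes it, if $s<0$). The energy
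$$E_s(N)=\sum_{0\le i\ne j<N}k_s(a_i,a_j)$$
does not depend on the choices made. Let $\mathcal L_s(n)$ be the energy of the $n$-th roots of unity, with $\mathcal L_s(1)=0$, and let $I_s=\Gamma(1-s)/\Gamma(1-s/2)^2$ for $s<1$. For $N\ge2$ the normalized energy is
$$
T_{N,s}=\begin{cases}
E_s(N)-I_sN^2,&-2<s<-1,\\
(E_s(N)-I_sN^2)/\log N,&s=-1,\\
(E_s(N)-I_sN^2)/N^{1+s},&0<|s|<1,\\
(E_0(N)+N\log N)/N,&s=0,\\
(E_1(N)-\pi^{-1}N^2\log N)/N^2,&s=1,\\
E_s(N)/N^{1+s},&s>1.
\end{cases}
$$
Let $\Lambda_s$ be the set of limit points of $(T_{N,s})_N$.

### Previous results

The sequence $(T_{N,s})$ is bounded and divergent for every $s>-2$, by López-García and Wagner [LW] and López-García and McCleary [LMc].

The best description of $\Lambda_s$ is due to López-García and Miña-Díaz [LM]. For $N=2^{n_1}+\dots+2^{n_p}$ with $n_1>\dots>n_p$, put $\theta_k=2^{n_k}/N$ and
$$H_s(N)=\sum_k\theta_k^{s+1}+2(2^s-1)\sum_{k<t}\theta_k^s\theta_t .$$
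Their Theorem 1.1 gives
$$
T_{N,s}=\frac{2\zeta(s)}{(2\pi)^s}H_s(N)+o(1)\quad(s>-1,\ s\ne0,1),\qquad
T_{N,-1}=-\frac{\pi}{3}\frac{H_{-1}(N)}{\log N}+o(1).\tag{1}
$$
Their Theorem 1.3 states that **$\Lambda_s$ is a closed interval for $s>-1$**. For negative $s$, the following was known.

* For $-1<s<0$, the limit points of $H_s(N)$ form an interval $[1,d_s]$. The value of $d_s$ is left open in [LM].
* For $s=-1$, the upper limit is $0$ and the lower limit lies in $[-\frac{\pi}{3\log2},-\frac{\pi}{9\log2}]$. Whether $\Lambda_{-1}$ is an interval is left open in [LM, Remark 1.4].
* For $-2<s<-1$, every term of the sequence is a limit point [LMc]. On numerical evidence, [LMc] suggests that the lower limit is attained along $N=(4^p-1)/3$.

The recent papers [BKMS] and [De] give growth estimates for higher-dimensional spheres and for arbitrary initial configurations, respectively.

### New results

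**Theorem 1.** *There is a number $s_0\in(-\log_23,-1)$ such that, for $s>-2$, the set $\Lambda_s$ is an interval if and only if $s\ge s_0$.*

This follows from [LM, Theorem 1.3] and Theorems 2 and 4 below. For integers $v\ge0$ define
$$
\ell_v=4^vI_s-\mathcal L_s(2^v)\quad(-2<s<0),\qquad
M_v=\frac13\sum_{i\ge0}\bigl(1+2(-\tfrac12)^i\bigr)\ell_{v+i}\quad(-2<s<-1).
$$

**Theorem 2.** *For each $v\ge0$, the equation $\ell_v=M_{v+1}$ has exactly one solution $s=s_v$ in $(-2,-1)$. These solutions satisfy $s_0>s_1>\cdots$ and $s_v\to-\log_23$. For $-2<s<-1$ the following hold.*

*(a) $\min\Lambda_s=-M_0=\lim_{p\to\infty}T_{(4^p-1)/3,\,s}$, and $\max\Lambda_s=0$.*

*(b) If $s\ge-\log_23$, then*
$$\Lambda_s=\{0\}\cup\bigcup_{v\ge0}[-M_v,-\ell_v].\tag{2}$$
*This set equals $[-M_0,0]$ if $s\ge s_0$. It consists of exactly $k+1$ disjoint closed intervals if $s_k\le s<s_{k-1}$.*

*(c) If $s\le-\log_23$, then $\Lambda_s$ has infinitely many components. If $s<-\log_23$, then (2) fails.*

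Part (a) confirms the suggestion of [LMc]. Numerically, $s_0\approx-1.36$, $s_1\approx-1.52$, and $\Lambda_{-3/2}\approx[-2.09,-1.57]\cup[-1.00,0]$. These decimals are illustrative and are not used in any proof.

Despite the gaps, $\Lambda_s$ always has positive measure in this range.

**Theorem 3.** *For every $-2<s<-1$, the empirical distributions of $T_{2,s},\dots,T_{n,s}$ converge weakly to an absolutely continuous probability measure with support $\Lambda_s$. In particular, every open interval that meets $\Lambda_s$ meets it in a set of positive Lebesgue measure.*

**Theorem 4.** *We have $\Lambda_{-1}=\bigl[-\frac{\pi}{9\log2},0\bigr]$. For $-1<s<0$,*
$$d_s=\frac{3^s}{2^{s+1}-1},\qquad \Lambda_s=\Bigl[\frac{2\zeta(s)}{(2\pi)^s}\,d_s,\ \frac{2\zeta(s)}{(2\pi)^s}\Bigr].$$

The method also treats the extremal potentials $U_N(a_N)$. Their normalized limit points fill an interval for $s\ge0$ [LM2]. For $-2<s<0$, the sharp bounds $0<U_N(a_N)-NI_s<I_s$ were proved in [LMc]. Let $\Pi_s$ be the set of limit points of $U_N(a_N)-NI_s$.

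**Theorem 5.** *There are numbers $0>\sigma_0>\sigma_1>\cdots$ tending to $-1$ with the following properties. If $\sigma_0\le s<0$, then $\Pi_s=[0,I_s]$. If $\sigma_k\le s<\sigma_{k-1}$, then $\Pi_s$ consists of $2^k$ disjoint closed intervals of length $2^{-k}\ell_k$. If $-2<s\le-1$, then $\Pi_s$ is a Cantor set, of measure $\pi/3$ for $s=-1$ and of measure $0$ for $s<-1$.*

We do not determine the unknown endpoint of $\Lambda_s$ for $s>0$, nor whether $\Lambda_s$ has interior points for $s<-\log_23$.

## 2. The energy as a sum along a path

For $N=2^{n_1}+\dots+2^{n_p}$ as above, put $r_k=\sum_{t>k}2^{n_t-n_k}$. For a sequence $(g_m)_{m\geq0}$, put
$$\langle g_m\rangle_N=\sum_{k=1}^p\bigl(r_kg_{n_k+1}+(1-2r_k)g_{n_k}\bigr).$$
We use three identities:
$$E_s(N)=\langle\mathcal L_s(2^m)\rangle_N,\qquad N^2=\langle4^m\rangle_N,\qquad N^{1+s}H_s(N)=\langle2^{(1+s)m}\rangle_N.\tag{3}$$
The first is the binary energy formula of [LW, LMc], restated in [LM, §2]. The other two follow by expanding the definitions.

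Let $N=\sum_{m\ge0}\varepsilon_m2^m$ belong to the ring $\mathbb Z_2$ of $2$-adic integers, and set $\varepsilon_{-1}=0$. Let $x_j=\|N/2^j\|$, where $\|\cdot\|$ is the distance to the nearest integer. This makes sense on $\mathbb Z_2$ because it depends only on $N$ modulo $2^j$. Put
$$\omega_m=|\varepsilon_m-\varepsilon_{m-1}|,\qquad \phi_0(x)=\frac x2,\qquad\phi_1(x)=\frac{1-x}2 .$$

**Lemma 6.** *We have $x_0=0$ and $x_{m+1}=\phi_{\omega_m}(x_m)$. For a positive integer $N$,*
$$\langle g_m\rangle_N=\sum_{m\ge0}\omega_m(1-2x_m)g_m=\sum_{j\ge1}(2g_{j-1}-g_j)x_j,\tag{4}$$
*where the second equality holds if $g_m=o(2^m)$.*

*Proof.* Let $t_m$ be the fractional part of $N/2^m$, so that $t_{m+1}=(t_m+\varepsilon_m)/2$. We have $x_m=t_m$ if $\varepsilon_{m-1}=0$, and $x_m=1-t_m$ if $\varepsilon_{m-1}=1$. Checking the four values of $(\varepsilon_{m-1},\varepsilon_m)$ gives the recursion.

Since $r_k=t_{n_k}$, the coefficient of $g_m$ on the left of (4) is
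$$\varepsilon_m(1-2t_m)+\varepsilon_{m-1}t_{m-1}=(\varepsilon_m-\varepsilon_{m-1})(1-2t_m)=\omega_m(1-2x_m)=2x_{m+1}-x_m .$$
Now sum by parts, using $x_j=N/2^j$ for large $j$. ∎

A *path from $x\in[0,\frac12]$* is a sequence with $y_0=x$ and $y_{i+1}=\phi_{\omega_i}(y_i)$, for some *moves* $\omega_i\in\{0,1\}$. Every path stays in $[0,\frac12]$ and satisfies
$$y_i/2\le y_{i+1}\le(1-y_i)/2.\tag{5}$$
If all moves are $0$, then $y_i=2^{-i}x$. If all moves are $1$, then
$$y_i=\xi_i+(-\tfrac12)^ix,\qquad\text{where }\ \xi_i=\tfrac13\bigl(1-(-\tfrac12)^i\bigr).$$
The map $N\mapsto(\omega_m)$ is a homeomorphism from $\mathbb Z_2$ onto the space of all $0$–$1$ sequences. It carries Haar measure to independent fair coin tosses.

## 3. The weights

In Sections 3–7 we assume $-2<s<0$ and write
$$\lambda=-s,\qquad q=2^{1+s},\qquad c=\tfrac2\pi\sin\tfrac{\pi\lambda}2,\qquad D(N)=I_sN^2-E_s(N),\qquad b_j=2\ell_{j-1}-\ell_j .$$

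The $k$-th Fourier coefficient of $|1-e^{i\theta}|^\lambda$ has the classical value
$$\frac{(-1)^k\Gamma(1+\lambda)}{\Gamma(1+\frac\lambda2+k)\,\Gamma(1+\frac\lambda2-k)}.$$
By the reflection formula and the beta integral, $|1-e^{i\theta}|^\lambda=I_s-\sum_{k\ge1}\alpha_k\cos k\theta$, where
$$\alpha_k=c\,\frac{\Gamma(1+\lambda)\Gamma(k-\frac\lambda2)}{\Gamma(k+1+\frac\lambda2)}=c\int_0^\infty e^{-kt}\bigl(2\sinh\tfrac t2\bigr)^\lambda dt .$$
The series converges absolutely. Summing it over the $n$-th roots of unity gives $\mathcal L_s(n)=n^2(I_s-\sum_{k\ge1}\alpha_{nk})$. Hence, with $n=2^m$,
$$\ell_m=cn^2\int_0^\infty\frac{(2\sinh\frac t2)^\lambda}{e^{nt}-1}\,dt,\qquad
b_{m+1}=2cn^2\int_0^\infty\frac{(2\sinh\frac t2)^\lambda}{e^{nt}+1}\,dt.\tag{6}$$

Put $S(u)=\sinh(u)/u$. Rescaling $t$ shows that $0<\ell_m=O(q^m)$ and
$$b_j=2cq^{j-1}\beta_j,\qquad\beta_j=\int_0^\infty\frac{t^\lambda S(t/2^j)^\lambda}{e^t+1}\,dt.\tag{7}$$
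The numbers $\beta_j$ decrease to $\beta_\infty=\int_0^\infty t^\lambda(e^t+1)^{-1}dt>0$. Since $q<2$, (3) and (4) give
$$D(N)=\sum_{m\ge0}\omega_m(1-2x_m)\ell_m=\sum_{j\ge1}b_jx_j.\tag{8}$$

**Lemma 7.** *Let $\rho_j=b_{j+1}/b_j$ for $j\geq1$.*

*(a) For fixed $\lambda$, the ratio $\rho_j$ increases strictly to $q$ as $j\to\infty$.*

*(b) For fixed $j$, it is a continuous, strictly decreasing function of $\lambda\in(0,2)$.*

*(c) $\beta_\infty\ge(1-2^{-j})\beta_{j+1}$ for all $j\ge1$.*

*Proof.* (a) The function $S$ is a power series in $u^2$ with positive coefficients. So Cauchy–Schwarz gives $S(u)^2<S(2u)S(u/2)$ for $u>0$. A second application, in (7), gives $\beta_{j+1}^2<\beta_j\beta_{j+2}$. Thus $\rho_j=q\beta_{j+1}/\beta_j$ increases strictly, and its limit is $q$.

(b) Let $n=2^{j-1}$. Let $\mu_\lambda$ be the probability measure on $(0,\infty)$ with density proportional to $(2\sinh\frac t2)^\lambda/(e^{nt}+1)$. By (6),
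$$\rho_j=4\int f\,d\mu_\lambda,\qquad f(t)=\frac{e^{nt}+1}{e^{2nt}+1},$$
and $f$ is strictly decreasing. If $\lambda'>\lambda$, then $d\mu_{\lambda'}=g\,d\mu_\lambda$ with $g$ strictly increasing. Therefore
$$\int f\,d\mu_{\lambda'}-\int f\,d\mu_\lambda=\frac12\iint\bigl(f(t)-f(u)\bigr)\bigl(g(t)-g(u)\bigr)\,d\mu_\lambda(t)\,d\mu_\lambda(u)<0 .$$
Continuity follows from dominated convergence.

(c) Put $h=2^{-j}$. Then
$$S(ht/2)^\lambda\le S(ht/2)^2=1+\sum_{k\ge1}\frac{2(ht)^{2k}}{(2k+2)!}.$$
Since $\lambda<2$ and $\Gamma(\lambda+1)\le2\beta_\infty$,
$$\int_0^\infty\frac{t^{\lambda+2k}}{e^t+1}\,dt\le\Gamma(\lambda+2k+1)\le\tfrac12(2k+2)!\,\Gamma(\lambda+1)\le(2k+2)!\,\beta_\infty .$$
Hence $\beta_{j+1}/\beta_\infty\le1+2\sum_{k\ge1}h^{2k}=\frac{1+h^2}{1-h^2}\le\frac1{1-h}$. ∎

## 4. Proof of Theorem 2

Here $\frac12<q<1$. Both series in (8) converge uniformly, so $D$ extends continuously to $\mathbb Z_2$. Every tail of the positive integers is dense in this compact space. Hence
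$$\Lambda_s=-X,\qquad\text{where }X=D(\mathbb Z_2).$$
Let $X_v$ be the image under $D$ of the elements of $2$-adic valuation $v$. Then $X=\{0\}\cup\bigcup_vX_v$.

Apply (8) to the sequence of moves whose only $1$ is $\omega_v$, and to the sequence with $\omega_m=1$ exactly for $m\ge v$. This gives
$$\ell_v=\sum_{i\ge1}2^{-i}b_{v+i},\qquad M_v=\sum_{i\ge1}\xi_ib_{v+i}.\tag{9}$$
Since $b_{j+1}<qb_j$, both sequences decrease strictly to $0$. Put
$$A=\sum_{i\ge1}2^{-i}q^{i-1}=\frac1{2-q},\qquad A'=\sum_{i\ge1}\xi_iq^i=\frac q{(1-q)(2+q)} .$$
By (7) and (9),
$$\beta_\infty A\le\frac{\ell_j}{2cq^j}\le\beta_{j+1}A,\qquad\beta_\infty A'\le\frac{M_{j+1}}{2cq^j}\le\beta_{j+1}A'.\tag{10}$$
Moreover,
$$A-A'=\frac{2-3q}{(2-q)(1-q)(2+q)}.\tag{11}$$
This changes sign at $q=\frac23$, that is, at $s=-\log_23$.

**Step 1: extreme values.** For $j\ge1$, let $W_j(x)$ be the set of sums $\sum_{i\ge0}b_{j+i}y_i$ over all paths from $x$. Put $B_j=\sum_{i\ge0}(-\frac12)^ib_{j+i}$, so that $0\le B_j\le b_j$. We claim that
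$$\min W_j(x)=2\ell_{j-1}x,\qquad\max W_j(x)=M_j+B_jx.\tag{12}$$

By (5), every path has $y_i\ge2^{-i}x$, with equality when all moves are $0$. With (9), this gives the minimum. For the maximum, use $b_j=B_j+\frac12B_{j+1}$ to write
$$\sum_{i\ge0}b_{j+i}y_i=B_jx+\sum_{i\ge0}B_{j+i+1}\bigl(y_{i+1}+\tfrac12y_i\bigr).$$
By (5), each bracket is at most $\frac12$, with equality when all moves are $1$. That path has value $M_j+B_jx$, which proves (12).

An element has valuation $v$ exactly when its first nonzero move is $\omega_v$. In that case $x_0=\dots=x_v=0$ and $x_{v+1}=\frac12$. So $X_v=W_{v+1}(\frac12)$, and its extreme paths are those used in (9). Thus
$$\min X_v=\ell_v,\qquad\max X_v=M_v .$$
In particular, $\min X=0$ and $\max X=M_0$. The first $2p$ moves of $(4^p-1)/3$ all equal $1$, so $D((4^p-1)/3)\to M_0$. This proves (a).

Since $\ell_v$ and $M_v$ decrease, we also obtain:
$$\text{if }\ell_v>M_{v+1},\text{ then }(M_{v+1},\ell_v)\text{ is a component of }\mathbb R\setminus X.\tag{13}$$

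**Step 2: the thresholds.** By (9),
$$\frac{\ell_v-M_{v+1}}{b_{v+1}}=\frac12-R_v(\lambda),\qquad R_v(\lambda)=\sum_{i\ge2}(\xi_{i-1}-2^{-i})\,\rho_{v+1}\cdots\rho_{v+i-1}.$$
The coefficients $\xi_{i-1}-2^{-i}$ lie in $[\frac18,\frac12]$, and the product of ratios is at most $q^{i-1}$. By Lemma 7, $R_v$ is therefore continuous and strictly decreasing on $(1,2)$, and it increases strictly with $v$. By (7) and (10),
$$\lim_{v\to\infty}R_v(\lambda)=\tfrac12-(A-A').$$
In particular, (11) gives $R_v(\log_23)<\frac12$.

As $\lambda\downarrow1$, the product of ratios tends to the value of $\beta_{v+i}/\beta_{v+1}$ at $\lambda=1$. This is bounded below by a positive number independent of $i$. So $R_v(\lambda)\to\infty$ by Fatou's lemma.

Hence there is a unique $\lambda_v\in(1,2)$ with $R_v(\lambda_v)=\frac12$, and $\lambda_v<\log_23$. Since $R_{v+1}>R_v$, we have $\lambda_{v+1}>\lambda_v$. If $\lambda<\log_23$, then $\lim_vR_v(\lambda)>\frac12$ by (11), so $\lambda_v>\lambda$ for large $v$. Thus $\lambda_v\to\log_23$. With $s_v=-\lambda_v$, we have
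$$\ell_v>M_{v+1}\iff s<s_v.\tag{14}$$

**Step 3: if $q\ge\frac23$, each $X_v$ is an interval.** Now $A'\ge A$. So (10) and Lemma 7(c) give
$$M_{j+1}\ge(1-2^{-j})\ell_j\qquad(j\ge1).\tag{15}$$
Splitting according to the first move gives
$$W_j(x)=b_jx+\bigl(W_{j+1}(\phi_0x)\cup W_{j+1}(\phi_1x)\bigr).\tag{16}$$
By (12), the convex hulls of the two sets in the union are
$$\bigl[\ell_jx,\ M_{j+1}+\tfrac12B_{j+1}x\bigr]\quad\text{and}\quad\bigl[\ell_j(1-x),\ M_{j+1}+\tfrac12B_{j+1}(1-x)\bigr].$$

Suppose that $2^{-j}\le x\le\frac12$. By (15), $\ell_jx\le\ell_j(1-x)\le M_{j+1}$, so these two intervals meet. Hence (16) remains true when each of the three sets $W$ is replaced by its convex hull. Both $\phi_0x$ and $\phi_1x$ lie in $[2^{-j-1},\frac12]$, so this can be iterated.

Start with $j=v+1$, $x=\frac12$, and any $z\in[\ell_v,M_v]$. We can choose the moves one at a time so that, for every $n$,
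$$z-\sum_{i<n}b_{j+i}y_i\in\operatorname{conv}W_{j+n}(y_n).$$
These hulls shrink to $\{0\}$, so $z\in X_v$. Thus $X_v=[\ell_v,M_v]$, which proves (2).

It follows that the gaps of $X$ in $[0,M_0]$ are exactly the intervals in (13). By (14), there are none if $s\ge s_0$, and exactly $k$ if $s_k\le s<s_{k-1}$. This proves (b).

**Step 4: the case $q\le\frac23$.** By (13) and (14), there is a gap for every $v$. So $X$ has infinitely many components, and $X_0=X\cap[\ell_0,M_0]$. It remains to show that $X_0$ is not an interval when $q<\frac23$.

Let $N\in\mathbb Z_2$ be odd. Then $\omega_0=1$ and $x_1=\frac12$. Since $\phi_0(\frac12)=\phi_1(\frac12)$, we may assume $\omega_1=0$. Let $m\ge2$ be the next index with $\omega_m=1$, or $m=\infty$ if there is none. If $m$ is finite, then $x_m=2^{-m}$, and the first series in (8) gives
$$D(N)-\ell_0\ge\tau_m:=(1-2^{1-m})\ell_m>0 .$$
If $m>j$, the path agrees with that of $N=1$ through $x_{j+1}$. By (12) and $B_{j+1}\le2\ell_j$, we then have
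$$D(N)-\ell_0\le\operatorname{diam}W_{j+1}(x_{j+1})\le M_{j+1}.$$

By (10) and (11), $\tau_{j+1}/\tau_j\to q<1$ and $M_{j+1}/\tau_j\to A'/A<1$. So for large $j$ we have $\min_{2\le m\le j}\tau_m=\tau_j>M_{j+1}$. Then $X_0$ misses the nonempty interval $(\ell_0+M_{j+1},\ell_0+\tau_j)$, which lies inside $[\ell_0,M_0]$. This proves (c). ∎

## 5. Proof of Theorem 3

Let $\nu$ be the law of $D$ under Haar measure on $\mathbb Z_2$. The positive integers are equidistributed in $\mathbb Z_2$ and $D$ is continuous. So $\nu$ is the limiting distribution of $D(N)=-T_{N,s}$. Its support is $X$, because Haar measure has full support. We must show that $\nu$ is absolutely continuous.

We adapt the transversality method used for solenoidal attractors by Tsujii [Ts] and by Avila, Gouëzel and Tsujii [AGT]. That method averages over the starting point of the path. Our starting point is fixed, and the averaging comes instead from the equidistribution of $x_k$.

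Below, $C$ denotes positive constants depending only on $s$. Recall that $\frac12<q<1$, $b_j\asymp q^j$ and $b_{j+1}\le qb_j$. For the path $(y_i)$ from $x$ with moves $\omega$, put
$$Y_k(x,\omega)=\sum_{i\ge1}b_{k+i}y_i\in[0,Cq^k].$$

**Step 1: transversality.** The function $Y_k(\cdot,\omega)$ is affine. Its slope is $\sum_{i\ge1}\pm2^{-i}b_{k+i}$, where the first sign is $(-1)^{\omega_0}$. Write $0\omega$ and $1\omega'$ for sequences with a move prefixed. For any $\omega,\omega'$, the affine function
$$\Delta_k(x)=Y_k(x,0\omega)-Y_k(x,1\omega')$$
therefore has slope
$$\Delta_k'\ge b_{k+1}\Bigl(1-\sum_{i\ge1}(q/2)^i\Bigr)=\frac{2-2q}{2-q}\,b_{k+1}\ge q^k/C.\tag{17}$$

**Step 2: non-concentration.** Let the moves be independent and fair. Let $P_k(r)$ be the supremum of $\mathbb P(Y_k(x,\omega)\in J)$ over $x\in[0,\frac12]$ and intervals $J$ of length at most $r$. We claim that for some $\delta>0$,
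$$P_k(r)\le C(r/q^k)^\delta\qquad(k\ge0,\ r>0).\tag{18}$$

Compare the move sequences $000\ldots$ and $0100\ldots$. Both give $y_1=x/2\le\frac14$. The second has $y_2$ larger by $\frac12-y_1\ge\frac14$, and its later terms are also larger. So their values of $Y_k$ differ by at least $b_{k+2}/4\ge3\eta q^k$, for a constant $\eta>0$.

Changing the moves after the first $L$ changes $Y_k$ by at most $Cq^{k+L}$. Fix $L\ge2$ so that this is less than $\eta q^k$. Then, for any interval $J$ of length $r\le\eta q^k$, at least one choice of the first $L$ moves forces $Y_k\notin J$. Conditioning on these moves gives
$$P_k(r)\le(1-2^{-L})P_{k+L}(r)\qquad(r\le\eta q^k).$$
Iteration proves (18) with $q^{L\delta}=1-2^{-L}$. Since $P_k\le1$, we may decrease $\delta$. As $2q>1$, we may assume that $2q^{1+\delta}>1$.

**Step 3: an estimate at one scale.** Let $\chi_r=r^{-1}\mathbf 1_{[0,r]}$ and $h_r=\chi_r-\chi_{2r}$. We claim that
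$$\|\nu*h_r\|_1^2\le C\bigl((r/q^n)^\delta+2^{-n}q^n/r\bigr)\qquad(n\geq0,\ 0<r\le q^n).\tag{19}$$

The function $G(t)=\int h_1(y)h_1(y+t)\,dy$ is even, Lipschitz and supported in $[-2,2]$, and its integral is $0$. So $\Psi(t)=\int_{-\infty}^tG$ is bounded and vanishes outside $[-2,2]$. If $Z,Z'$ are independent with law $\mu$, then
$$\|\mu*h_r\|_2^2=r^{-1}\,\mathbb E\,G\bigl((Z-Z')/r\bigr).$$

For $w\in\{0,1\}^n$, let $\nu_w$ be the law of $D$ given that the first $n$ moves are $w$. The function $\nu_w*h_r$ is supported in an interval of length $Cq^n$. By convexity and Cauchy–Schwarz,
$$\|\nu*h_r\|_1^2\le Cq^n\,2^{-n}\sum_w\|\nu_w*h_r\|_2^2.\tag{20}$$

The average on the right is an expectation over two move sequences that share their first $n$ moves and are independent afterwards. They first disagree at index $k\ge n$ with probability $2^{n-k-1}$. Given this event, their common first $k$ moves are uniformly distributed, and their moves after index $k$ are independent. Thus
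$$2^{-n}\sum_w\|\nu_w*h_r\|_2^2=\sum_{k\ge n}2^{n-k-1}\,\mathbb E\,F_k(x_k),\qquad F_k(x)=r^{-1}G\bigl(\Delta_k(x)/r\bigr).\tag{21}$$
Here $x_k$ and the two fair sequences $\omega,\omega'$ defining $\Delta_k$ are independent. Also, $x_k$ has the law of $\|u/2^k\|$ with $u$ uniform in $\{0,\dots,2^k-1\}$.

Fix $\omega$ and $\omega'$. Since $\Delta_k$ is affine, $F_k$ has total variation at most $C/r$. The average over $x_k$ is a Riemann sum of mesh $2^{-k}$ for $\int_0^1F_k(\|t\|)\,dt$. It therefore differs by at most $C2^{-k}/r$ from
$$2\int_0^{1/2}F_k(x)\,dx=\frac2{\Delta_k'}\Bigl(\Psi\bigl(\Delta_k(\tfrac12)/r\bigr)-\Psi\bigl(\Delta_k(0)/r\bigr)\Bigr).$$

Now average over $\omega$ and $\omega'$. For fixed $x$, conditioning on $\omega'$ gives $\mathbb P(|\Delta_k(x)|\le2r)\le2P_k(4r)$. So (17), (18) and the properties of $\Psi$ give
$$|\mathbb E\,F_k(x_k)|\le Cq^{-k}(r/q^k)^\delta+C2^{-k}/r .$$
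Insert this in (21). Both geometric series converge, the first because $2q^{1+\delta}>1$. With (20), this proves (19).

**Step 4: summing over scales.** Given $0<r\le1$, choose $n\geq0$ with $(q/\sqrt2)^{n+1}<r\le(q/\sqrt2)^n$. Then $r\le q^n$ and $r/q^n\asymp2^{-n/2}$. So (19) gives $\|\nu*h_r\|_1\le Cr^\epsilon$ for some $\epsilon>0$ depending only on $s$.

Hence the functions $\nu*\chi_{2^{-i}}$ form a Cauchy sequence in $L^1(\mathbb R)$. As measures they converge weakly to $\nu$. Their $L^1$ limit is therefore a density for $\nu$. ∎

## 6. Proof of Theorem 4

By (3) and (4),
$$N^{1+s}H_s(N)=(2-q)\sum_{j\ge1}q^{j-1}\|N/2^j\|.\tag{22}$$

**The case $s=-1$.** Here $H_{-1}(N)=\sum_{j\ge1}\|N/2^j\|$. This sum is $N$ times the discrepancy of the van der Corput sequence, and its maximal order was found by Béjian and Faure [BF]. We include the short argument.

Let $2^{n-1}\le N<2^n$. Then $\sum_{j>n}x_j\le1$. Summing the inequalities $2x_{j+1}+x_j\le1$ gives $\sum_{j\le n}x_j\le n/3+O(1)$. For $N=(4^p-1)/3$ we have $x_j=\xi_j$ for $j\le2p$, so $H_{-1}(N)=2p/3+O(1)$. Also $H_{-1}(2^n)=1$. Therefore $H_{-1}(N)/\log N$ has lower limit $0$ and upper limit $1/(3\log2)$.

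Since $|H_{-1}(N+1)-H_{-1}(N)|\le\sum_{j\geq1}2^{-j}=1$, the consecutive differences of $H_{-1}(N)/\log N$ tend to $0$. So every number between its lower and upper limits is a limit point. Now apply (1).

**The case $-1<s<0$.** Here $1<q<2$. Put $a=1/q$ and $d=3^s/(q-1)$. Choose $n\ge1$ with $t=N/2^n\in[\frac13,\frac23]$, and let $z_i=\|2^it\|$. For $j>n$ we have $x_j=2^{n-j}t$. Dividing (22) by $q^n$ gives
$$t^{1+s}H_s(N)=t+(2-q)\,a\sum_{i\ge0}a^iz_i.\tag{23}$$

The sum is a Takagi–Landsberg function, whose maximum is known (see [MS]). Here is a proof of the bound we need. By (5), $2z_i+z_{i+1}\le1$. Put
$$\kappa_i=\frac{a^{i+1}-(-\frac12)^{i+1}}{2a+1}.$$
Then $\kappa_{-1}=0$ and $2\kappa_i+\kappa_{i-1}=a^i$. Also $\kappa_i\ge0$, because $a>\frac12$. Hence
$$\sum_{i\ge0}a^iz_i=\sum_{i\ge0}\kappa_i(2z_i+z_{i+1})\le\sum_{i\ge0}\kappa_i=\frac1{3(1-a)} .$$
So (23) gives
$$t^{1+s}H_s(N)\le t+\frac{2-q}{3(q-1)} .$$

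The affine function on the right equals $d\,t^{1+s}$ at both $t=\frac13$ and $t=\frac23$. Since $t^{1+s}$ is concave, it is at most $d\,t^{1+s}$ between these points. Thus $H_s(N)\le d$ for all $N$.

For $N=(4^p-1)/3$, take $n=2p-1$. As $p\to\infty$, we have $t\to\frac23$ and $z_i\to\frac13$ for each $i$. So $H_s(N)\to d$ by (23). Hence $d_s=d$. The formula for $\Lambda_s$ follows from (1), from $\zeta(s)<0$, and from the result of [LM] that the limit points of $H_s(N)$ form $[1,d_s]$. ∎

## 7. Proof of Theorem 5

It is proved in [LMc, §3.2] that
$$U_N(a_N)=\sum_m\varepsilon_m\bigl(2^{-m-1}\mathcal L_s(2^{m+1})-2^{-m}\mathcal L_s(2^m)\bigr).$$
Hence $U_N(a_N)-NI_s=\sum_m\varepsilon_mu_m$, where
$$u_m=2^{-m}\ell_m-2^{-m-1}\ell_{m+1}=2^{-m-1}b_{m+1}>0,\qquad\sum_{m\ge k}u_m=2^{-k}\ell_k .$$
By continuity on $\mathbb Z_2$, the set $\Pi_s$ consists of all subsums of $\sum u_m$. Put
$$Q_m(\lambda)=\frac1{u_m}\sum_{k>m}u_k=\sum_{i\ge1}2^{-i}\rho_{m+1}\cdots\rho_{m+i}.$$

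By Lemma 7, $Q_m$ is continuous and strictly decreasing on $(0,2)$. It increases strictly with $m$, to the limit $q/(2-q)$. This limit exceeds $1$ exactly when $\lambda<1$. As $\lambda\downarrow0$, each term of the series tends to $1$ by (7), so $Q_m\to\infty$. As in Step 2 of Section 4, there are numbers $0>\sigma_0>\sigma_1>\cdots$ tending to $-1$ such that
$$Q_m<1\iff s<\sigma_m .$$

We finish with Kakeya's classical argument [Ka]. If $Q_m\ge1$ for all $m\ge k$, choosing terms greedily shows that the subsums of $\sum_{m\ge k}u_m$ fill $[0,2^{-k}\ell_k]$. If $Q_m<1$ for all $m<k$, the $2^k$ translates of this interval by the subsums of $u_0,\dots,u_{k-1}$ are disjoint. Since $\ell_0=I_s$, this proves the statements for $s>-1$.

For $s\le-1$, the translates are disjoint for every $k$, and $\Pi_s$ is the decreasing intersection of their unions. So it is a Cantor set of measure $\lim_k\ell_k$. By (6), this limit is $0$ for $s<-1$. For $s=-1$ it is $\frac2\pi\int_0^\infty\frac{t\,dt}{e^t-1}=\frac\pi3$. ∎

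## 8. A remark on the error term at $s=1$

Formula (3) also gives the next term in [LM, Theorem 1.1] at $s=1$. By [BHS],
$$\mathcal L_1(n)=\frac{n^2}\pi\Bigl(\log n+\gamma+\log\frac2\pi\Bigr)-\frac\pi{72}+O(n^{-2}),$$
where $\gamma$ is Euler's constant. Let $K_N=N^{-2}\langle4^m\log2^m\rangle_N-\log N$, which is the function $K(\eta(N))$ of [LM]. The coefficients $\omega_m(1-2x_m)$ in (4) lie in $[0,1]$, so (3) gives
$$T_{N,1}=\frac1\pi\Bigl(\gamma+\log\frac2\pi+K_N\Bigr)-\frac\pi{72}\,\frac{H_{-1}(N)}{N^2}+O(N^{-2}).$$
By Section 6, $H_{-1}(N)$ has maximal order $\log N$. So the error term $O(N^{-2})$ stated in [LM] for $s=1$ should read $O(N^{-2}\log N)$, and this order is sharp. The results of [LM] used above are unaffected.
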